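\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{Lem}{Lemma}[subsection]
\newtheorem{Th}[Lem]{Theorem}
\newtheorem*{Th*}{Theorem}
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{RQ}[Lem]{\sc Remark}
\newtheorem{Ex}[Lem]{\sc Example}
\newtheorem{Cons}[Lem]{\sc Construction}

\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Crit}{\mathbf{Crit}}
\newcommand{\Spec}{\mathbf{Spec}}
\newcommand{\red}[1]{{#1}_{\mathrm{red}}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Sym}{Sym}

\title{Derived Symplectic Reduction and the Characteristic Pairing}
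\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The classical BV formalism starts from a function $f$ with symmetries, and it can be run in two orders:
\begin{itemize}
\item divide by the symmetries, then take the derived critical locus of the induced function $[f]$;
\item take the derived critical locus of $f$, then reduce it along a $(-1)$-shifted moment map.
\end{itemize}
The two results agree. For group actions this is due to Anel and Calaque \cite{AC21} and to Benini, Safronov and Schenkel \cite{BSS21}. Grataloup's thesis \cite{Gr23} extends it to groupoids and Lie algebroids. It does so through the following theorem, which is modelled on \cite[Theorem C]{AC21} and which we regard as its main result.

\begin{Th*}[{\cite[Theorems 4.3.20 and 4.3.28]{Gr23}}]
Let $\mu\colon Y\to L^*[n]$ be an $n$-shifted moment map for a Segal groupoid or for a Lie algebroid. Let $L_1\to Y$ and $L_2\to Y$ be Lagrangians equipped with symplectic reductions. Then $\mu$ induces an $(n-1)$-shifted moment map
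\[ \mu_{-1}\colon L_1\times_Y L_2\to L^*[n-1], \]
and there is a natural equivalence of $(n-1)$-shifted symplectic stacks
\[ \red{(L_1\times_Y L_2)}\simeq \red{(L_1)}\times_{\red Y}\red{(L_2)}. \]
\end{Th*}

Our purpose is to prove this theorem directly from the definitions. The difficulty is to show that the span
\[ \red{(L_1)}\times_{\red Y}\red{(L_2)}\longleftarrow Z(\mu_{-1})\longrightarrow L_1\times_Y L_2 \]
is a Lagrangian correspondence. In \cite[Theorem 2.2.23]{Gr23} it is obtained by whiskering a diagonal $2$-morphism in the bicategory of Lagrangians of Amorim and Ben-Bassat \cite{AB17}. That bicategory rests on the composition theorem \cite[Theorem 4.4]{Ca15} and on the triple intersection theorem \cite[Theorem 3.1]{BB15}. Anel and Calaque work in the same bicategory. The recent account of these functorial properties in \cite[Section 1.3]{PY26} also takes non-degeneracy from \cite{BB15,AB17,CHS21}.

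We use none of these results. In ordinary symplectic reduction, the directions that are divided out are dual to the normal directions of the zero locus. Any isotropic correspondence has such a \emph{characteristic pairing}, and the Lagrangian condition says that it is a duality. Now the span above is a pullback of three spans. Taking this pullback leaves the directions that are divided out unchanged, and shifts both the normal directions and the degree of the form by $-1$. So its characteristic pairing is a shift of the one we started with.

Section \ref{sec:corr} makes this precise. Section \ref{sec:moment} deduces the theorem for groupoids and Lie algebroids at once. Section \ref{sec:bv} recovers the BV constructions of \cite[Theorems 5.3.6 and 5.3.7]{Gr23}.

Several ingredients are borrowed. Viewing isotropic correspondences as spans over the stack of closed forms is due to Haugseng \cite{Ha18}. Forms with coefficients appear in \cite{CS24,PY26}. Testing the Lagrangian condition on fibers is standard, and \cite{Gr23} does so for the cotangent moment map. What we add is the observation that this test commutes with pullbacks once the coefficients are allowed to vary, and in particular to vanish (Proposition \ref{prop:key}).

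\subsection*{Notations and Conventions}
\begin{itemize}
\item Stacks are derived stacks over a field $k$ of characteristic $0$, and $\star=\Spec(k)$. Diagrams, limits and tensor products are understood $\infty$-categorically. Degrees are cohomological.
\item We omit pullback functors on sheaves. A complex $M$ over $k$ also denotes the sheaf $\mathcal O\otimes_k M$.
\item Every stack carrying a form is assumed to have a perfect cotangent complex.\footnote{This excludes no symplectic stack or Lagrangian that has a cotangent complex. If a section of $P\otimes Q$ induces an equivalence $P^\vee\to Q$, then the identity of $P^\vee$ lifts to a section of $(P^\vee)^\vee\otimes P^\vee$, so $P^\vee\simeq Q$ is dualizable. Apply this to $Q=\Ll_Y[n]$ for a symplectic $Y$, and then to $Q=\Ll_{L/Y}[n-1]$ for a Lagrangian $L\to Y$.} It need not be Artin. Such stacks are closed under pullbacks, and the tangent complex of a pullback is the pullback of the tangent complexes.
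\end{itemize}

\section{Pullbacks of Lagrangian Correspondences}\label{sec:corr}

We first arrange isotropic correspondences of all shifts into one category, in which intersections are ordinary pullbacks. We then define the characteristic pairing and compute it on a pullback.

\subsection{Correspondences with Coefficients}

For a perfect complex $M$ over $k$, let $\cA(M)$ be the stack of closed $2$-forms with values in $M$:
\[ \cA(M)(U):=\left|F^2\mathbf{DR}(U)[2]\otimes_k M\right|. \]
Here $F^\bullet$ is the Hodge filtration of the completed de Rham complex, and $|-|$ is the underlying space. The functor $M\mapsto\cA(M)$ preserves finite limits. In particular $\cA(0)=\star$, while $\cA(k[n])$ is the stack of $n$-shifted closed $2$-forms of \cite{PTVV}.

A form $U\to\cA(M)$ has an underlying pairing $\Tt_U\otimes\Tt_U\to M$, natural in $U$ and $M$.\footnote{For Artin stacks see \cite[Proposition 1.14]{PTVV}. For other stacks this is built into the definition of a form in \cite[Warning 1.4.23]{Gr23}, and it is in fact automatic by \cite[Theorem 2.6]{CS24}.} When $M=k[n]$, the form is \emph{symplectic} if the adjoint map $\Tt_U\to\Ll_U[n]$ is an equivalence.

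\begin{Def}\label{def:corr}
A \emph{correspondence with coefficients in $M$} is a span $R\leftarrow Z\to Y$ of stacks over $\cA(M)$. A morphism from it to a correspondence with coefficients in $M'$ is a linear map $M\to M'$ together with a morphism of spans over $\cA(M')$.
\end{Def}

Since $\cA$ preserves pullbacks, this category has pullbacks, computed separately on $R$, $Z$, $Y$ and $M$.

\begin{Def}
A correspondence with coefficients in $k[n]$ is called \emph{isotropic}. It is \emph{Lagrangian} if $R$ and $Y$ are symplectic and the following square, obtained by pairing with $\Tt_Z$, is Cartesian:
\begin{equation}\label{eq:lag}
\begin{tikzcd}
\Tt_Z \arrow[r] \arrow[d] & \Tt_Y \arrow[d] \\
\Tt_R \arrow[r] & \Ll_Z[n].
\end{tikzcd}
\end{equation}
Taking $R=\star$ with the zero form gives the notions of isotropic and Lagrangian morphism $Z\to Y$.
\end{Def}

\begin{Cons}\label{cons:basic}\
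\begin{enumerate}
\item \emph{Composition.} Take an isotropic morphism $N\to R$ and an isotropic correspondence $R\leftarrow Z\to Y$, and put $L=N\times_R Z$. The diagram $\star\leftarrow N\leftarrow L\to Z\to Y$ lies over $\cA(k[n])$, so $L\to Y$ is isotropic.
\item \emph{Intersection.} Take isotropic morphisms $L_1\to Y$ and $L_2\to Y$. The pullback of the three maps $L_1\to\cA(0)$, $Y\to\cA(k[n])$ and $L_2\to\cA(0)$ is a form
\[ L_1\times_Y L_2\to\cA(0\times_{k[n]}0)=\cA(k[n-1]). \]
\end{enumerate}
\end{Cons}

The statement of the main theorem presupposes the next result. We include its proof because our stacks need not be Artin.

\begin{Prop}[{\cite[Theorem 2.9]{PTVV}}]\label{prop:ptvv}
If $L_1$ and $L_2$ are Lagrangian, then $Y'=L_1\times_Y L_2$ is $(n-1)$-shifted symplectic.
\end{Prop}
\begin{proof}
The map $\Tt_{Y'}\to\Ll_{Y'}[n-1]$ is the pullback of the maps $\Tt_{L_1}\to0$, $\Tt_Y\to\Ll_{Y'}[n]$ and $\Tt_{L_2}\to 0$. Its fiber is therefore $\Tt_{L_1}\times_F\Tt_{L_2}$, where $F=\fib(\Tt_Y\to\Ll_{Y'}[n])$. We have $\Tt_Y\simeq\Ll_Y[n]$, and $\Ll_{Y'}$ is the pushout of $\Ll_{L_1}\leftarrow\Ll_Y\to\Ll_{L_2}$. Hence $F=F_1\oplus F_2$ with $F_a=\fib(\Tt_Y\to\Ll_{L_a}[n])$. The map $\Tt_{L_a}\to F$ factors through the map $\Tt_{L_a}\to F_a$, which is an equivalence because $L_a$ is Lagrangian. So the fiber is $F_1\times_{F_1\oplus F_2}F_2=0$.
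\end{proof}

\subsection{The Characteristic Pairing}

\begin{Cons}\label{cons:pairing}
For a correspondence $R\leftarrow Z\to Y$ with coefficients in $M$, put
\[ K:=\fib(\Tt_Z\to\Tt_R),\qquad C:=\cofib(\Tt_Z\to\Tt_Y). \]
The underlying pairings form the commutative square on the left below. Restricting their first argument along the map of spans $(0\leftarrow K=K)\to(\Tt_R\leftarrow\Tt_Z\to\Tt_Y)$ gives the square on the right:
\[
\begin{tikzcd}
\Tt_Z\otimes\Tt_Z \arrow[r] \arrow[d] & \Tt_Y\otimes\Tt_Y \arrow[d] \\
\Tt_R\otimes\Tt_R \arrow[r] & M
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
K\otimes\Tt_Z \arrow[r] \arrow[d] & K\otimes\Tt_Y \arrow[d] \\
0 \arrow[r] & M.
\end{tikzcd}
\]
The right square is the same as a map $K\otimes C\to M$, which we call the \emph{characteristic pairing}. We say that the correspondence is \emph{non-degenerate} if the adjoint map $C\to K^\vee\otimes M$ is an equivalence.

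Each step of this construction is a functor. Thus a diagram of correspondences, whose middle terms receive compatible maps from a stack $S$, gives a diagram of pairings on $S$.
\end{Cons}

\begin{Ex}\label{ex:zero}
A correspondence $R\leftarrow Z=Z$ with coefficients in $0$ is non-degenerate, since $C$ and $K^\vee\otimes M$ both vanish.
\end{Ex}

\begin{Lem}\label{lem:criterion}
An isotropic correspondence between symplectic stacks is Lagrangian if and only if it is non-degenerate.
\end{Lem}
\begin{proof}
The square \eqref{eq:lag} is Cartesian if and only if the map on vertical fibers
\[ K\to\fib(\Tt_Y\to\Ll_Z[n]) \]
is an equivalence. Since $Y$ is symplectic, the target is $\fib(\Ll_Y[n]\to\Ll_Z[n])=C^\vee[n]$. The resulting map $K\to C^\vee[n]$ consists of the map $K\to\Ll_Y[n]$ and the null-homotopy of its composite to $\Ll_Z[n]$ coming from $\Tt_R$. These data are adjoint to the right square of Construction \ref{cons:pairing}. So this map is the transpose of $C\to K^\vee[n]$, and one is an equivalence exactly when the other is.
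\end{proof}

\subsection{Derived Intersections of Correspondences}

\begin{Prop}\label{prop:key}
Let $\sigma_1\to\sigma_0\leftarrow\sigma_2$ be morphisms of non-degenerate correspondences $\sigma_j=(R_j\leftarrow Z_j\to Y_j)$, with coefficients in $M_j$. Suppose that $Z_a\to R_a\times_{R_0}Z_0$ is an equivalence for $a=1,2$. Then $\sigma_3:=\sigma_1\times_{\sigma_0}\sigma_2$ is non-degenerate.
\end{Prop}
\begin{proof}
On $Z_3$ we have a square of pairings $K_j\otimes C_j\to M_j$, for $j=0,1,2,3$. The squares $(K_j)$, $(C_j)$ and $(M_j)$ are Cartesian, because tangent complexes, fibers and cofibers commute with pullbacks. By base change, $K_1\to K_0$ and $K_2\to K_0$ are equivalences. The square $(K_j)$ is therefore constant, with value $K:=K_3$. By adjunction, the pairings give a morphism of Cartesian squares
\[ (C_j)\longrightarrow (K^\vee\otimes M_j). \]
It is an equivalence for $j=0,1,2$, hence also for $j=3$.
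\end{proof}

\begin{Th}\label{th:corr}
Let $R\leftarrow Z\to Y$ be an $n$-shifted Lagrangian correspondence. For $a=1,2$, let $N_a\to R$ be a Lagrangian whose composite $L_a=N_a\times_R Z\to Y$ is Lagrangian.\footnote{The last condition always holds, by \cite[Theorem 4.4]{Ca15}. We do not need this fact, since the condition is a hypothesis of the main theorem.} Then
\[ N_1\times_R N_2\longleftarrow L_1\times_Z L_2\longrightarrow L_1\times_Y L_2 \]
is naturally an $(n-1)$-shifted Lagrangian correspondence.
\end{Th}
\begin{proof}
Consider the following diagram of stacks over $\cA(k[n])$, next to a column of coefficients:
\[
\begin{tikzcd}
N_1 \arrow[d] & L_1 \arrow[l] \arrow[r, equals] \arrow[d] & L_1 \arrow[d] & & 0 \arrow[d] \\
R & Z \arrow[l] \arrow[r] & Y & & k[n] \\
N_2 \arrow[u] & L_2 \arrow[l] \arrow[r, equals] \arrow[u] & L_2 \arrow[u] & & 0. \arrow[u]
\end{tikzcd}
\]
Each outer row maps to $N_a$, and so to $\star=\cA(0)$ over $\cA(k[n])$ by the isotropic structure of $N_a$. The diagram is thus a cospan of correspondences with the indicated coefficients. Its pullback is the span of the statement, with coefficients in $k[n-1]$. The forms on its two ends are those of Construction \ref{cons:basic}, and they are symplectic by Proposition \ref{prop:ptvv}.

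The middle row is non-degenerate by Lemma \ref{lem:criterion}, and the outer rows are non-degenerate by Example \ref{ex:zero}. The two left squares are Cartesian. By Proposition \ref{prop:key} the pullback is non-degenerate, and by Lemma \ref{lem:criterion} it is Lagrangian.
\end{proof}

\section{Moment Maps and Lagrangian Intersections}\label{sec:moment}

We now recall the definitions of \cite[Section 4.3]{Gr23} and prove the main theorem. A groupoid or a Lie algebroid enters these definitions only through the map from its base to its quotient and through the target of the moment map. We can therefore treat both cases together.

\subsection{Quotients and Moment Maps}

Fix any morphism of stacks $q\colon X\to B$ and any quasi-coherent sheaf $\cE$ on $X$. Write $E[n]$ for the linear stack of sections of $\cE[n]$. The self-intersection of its zero section is $X\times_{E[n]}X\simeq E[n-1]$. The zero locus of a map $\mu\colon Y\to E[n]$ is $Z(\mu):=Y\times_{E[n]}X$.

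\begin{Def}\label{def:moment}\
\begin{enumerate}
\item A \emph{$q$-quotient} of a stack $Z\to X$ is a stack $R\to B$ with an equivalence $Z\simeq R\times_B X$ over $X$.
\item Let $Y$ be $n$-shifted symplectic. A \emph{moment map structure} on $\mu\colon Y\to E[n]$ consists of a $q$-quotient $\red Y$ of $Z(\mu)$, an $n$-shifted symplectic form on $\red Y$, and a structure of Lagrangian correspondence on $\red Y\leftarrow Z(\mu)\to Y$.
\item A \emph{symplectic reduction} of a Lagrangian $L_1\to Y$ is a Lagrangian $\red{(L_1)}\to\red Y$, with an equivalence of isotropic morphisms between $L_1\to Y$ and the composite $\red{(L_1)}\times_{\red Y}Z(\mu)\to Y$.
\end{enumerate}
\end{Def}

\begin{Ex}[For groupoids]\label{ex:groupoid}
Let $\cG^\bullet$ be a Segal groupoid over $X$. Take $B=[X/\cG]$, $\cL=\Tt_{X/B}$ and $\cE=\cL^\vee$, so that $E=L^*$. An action of $\cG^\bullet$ is a Cartesian morphism of groupoids with target $\cG^\bullet$. By descent \cite[Theorem 6.1.3.9]{Lu09}, taking the quotient and pulling back along $q$ are inverse equivalences between actions and stacks over $B$. So a $q$-quotient $R$ of $Z$ is the same as an action on $Z$, and $R\simeq[Z/\cG]$. We recover \cite[Definitions 4.3.23 and 4.3.26]{Gr23}.
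\end{Ex}

\begin{Ex}[For Lie algebroids]\label{ex:algebroid}
Let $\cL$ be a Lie algebroid over $X$. Take for $B$ its infinitesimal quotient $[X/\cL]$, and $\cE=\cL^\vee$. A $q$-quotient is then, by definition, a weak infinitesimal quotient in the sense of \cite[Section 4.2.1]{Gr23}. We recover \cite[Definitions 4.3.12 and 4.3.18]{Gr23}, where $Y$, $Z(\mu)$ and the Lagrangians in $Y$ are also required to be affine of almost finite presentation.
\end{Ex}

\subsection{Reduction of a Lagrangian Intersection}

In view of these two examples, the following statement contains the theorem of the introduction.

\begin{Th}\label{th:main}
Let $\mu\colon Y\to E[n]$ be a moment map, and let $L_1\to Y$ and $L_2\to Y$ be Lagrangians with symplectic reductions. Then $\mu$ naturally induces a moment map $\mu_{-1}\colon L_1\times_Y L_2\to E[n-1]$, with
\[ Z(\mu_{-1})\simeq L_1\times_{Z(\mu)}L_2,\qquad \red{(L_1\times_Y L_2)}\simeq\red{(L_1)}\times_{\red Y}\red{(L_2)}. \]
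The second equivalence is one of $(n-1)$-shifted symplectic stacks. If $Y$, $Z(\mu)$, $L_1$ and $L_2$ are affine of almost finite presentation, then so are $L_1\times_Y L_2$ and $Z(\mu_{-1})$.
\end{Th}
\begin{proof}
Write $Z=Z(\mu)$, $R=\red Y$ and $N_a=\red{(L_a)}$, and identify $L_a$ with $N_a\times_R Z$. Since $L_a\to Y$ factors through $Z$, we have a commutative diagram
\[
\begin{tikzcd}
L_1 \arrow[r] \arrow[d] & Y \arrow[d, "\mu"] & L_2 \arrow[l] \arrow[d] \\
X \arrow[r, "0"] & E[n] & X \arrow[l, "0"'] \\
X \arrow[u, equals] \arrow[r, equals] & X \arrow[u, "0"'] & X. \arrow[u, equals] \arrow[l, equals]
\end{tikzcd}
\]
The limits of the rows form a cospan $L_1\times_Y L_2\to E[n-1]\leftarrow X$. Its first map defines $\mu_{-1}$, and its second map is the zero section. The limits of the columns form the cospan $L_1\to Z\leftarrow L_2$. As limits commute, we get equivalences over $X$:
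\[ Z(\mu_{-1})\simeq L_1\times_Z L_2\simeq(N_1\times_R N_2)\times_R Z\simeq(N_1\times_R N_2)\times_B X. \]
Thus $N_1\times_R N_2$ is a $q$-quotient of $Z(\mu_{-1})$. We give it its symplectic form as a Lagrangian intersection, and Theorem \ref{th:corr} supplies the Lagrangian correspondence. Everything was obtained by taking limits, so it is natural in the data. Finally, affine stacks of almost finite presentation are closed under pullbacks.
\end{proof}

\section{Application to BV Constructions}\label{sec:bv}

In this section $q\colon X\to B$ is a morphism of stacks with perfect cotangent complexes, $\cL:=\Tt_{X/B}$, and $E=L^*$ is the linear stack of $\cL^\vee=\Ll_{X/B}$. This covers the groupoids considered in \cite[Section 5.3]{Gr23}. The Lie algebroids considered there satisfy an integrability hypothesis which identifies them with $\Tt_{X/B}$, and we start from that identification.

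We first check that $T^*X\to L^*$ is a moment map. We then apply Theorem \ref{th:main} to the two Lagrangians that define the derived critical locus.

\subsection{The Cotangent Moment Map}

We use two standard facts about a stack $U$ with perfect cotangent complex:
\begin{enumerate}
\item[(a)] Pulling back the tautological $1$-form $\lambda_U$ identifies sections of $T^*U$ with $1$-forms on $U$.
\item[(b)] The form $d\lambda_U$ is symplectic, and the zero section is Lagrangian.
\end{enumerate}
For Artin stacks see \cite[Proposition 1.14]{PTVV} and \cite[Section 2.2]{Ca19}. For the general case see \cite[Theorem 2.6 and Section 3]{CS24}.

The correspondence in the next proposition is known to be Lagrangian \cite{Ca19,CS24}. The characteristic pairing reduces this to (b).

\begin{Prop}\label{prop:cotangent}
The map $\mu\colon T^*X\to L^*$ induced by $\Ll_X\to\Ll_{X/B}$ is a moment map with reduction $T^*B$.
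\end{Prop}
\begin{proof}
The fiber sequence $\Ll_B\to\Ll_X\to\Ll_{X/B}$ gives $Z(\mu)\simeq X\times_B T^*B$, so $T^*B$ is a $q$-quotient of $Z(\mu)$.

For any map $U\to V$, a map $S\to U\times_V T^*V$ consists of a map $S\to U$ and a section of $\Ll_V$ on $S$. Taking the image of this section in $\Ll_S$ defines a $1$-form on $U\times_V T^*V$. This stack with its $1$-form is covariant in $U$ and contravariant in $V$. Applying $d$ therefore makes $T^*B\leftarrow Z(\mu)\to T^*X$ an isotropic correspondence.

By (b) and Lemma \ref{lem:criterion}, it remains to check non-degeneracy. A map of perfect complexes is an equivalence if it is one at every field-valued point. Our constructions commute with extension of $k$, so it suffices to consider a $k$-point $z$ of $Z(\mu)$. Let $b$ be its image in $B$, and let $X_b$ be the fiber of $q$ at $b$. The functoriality just described gives morphisms of isotropic correspondences
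\[
\begin{tikzcd}
T^*B & X\times_B T^*B \arrow[l] \arrow[r] & T^*X \\
T_b^*B \arrow[u] \arrow[d] & X_b\times T_b^*B \arrow[l] \arrow[r] \arrow[u] \arrow[d] & X_b\times_X T^*X \arrow[u] \arrow[d] \\
\star & X_b \arrow[l] \arrow[r, "0"] & T^*X_b.
\end{tikzcd}
\]
All four squares are Cartesian; for the lower right one, this is because $\Ll_{X/B}$ restricts to $\Ll_{X_b}$. Both morphisms thus induce equivalences on $K$ and on $C$. Since $z$ lifts to the middle row, the characteristic pairing of the top row at $z$ agrees with that of the bottom row. The bottom row is non-degenerate by (b) and Lemma \ref{lem:criterion}.
\end{proof}

\subsection{Off-Shell BV Constructions}

Let $h$ be a function on $U$. By (a), the pairs formed by a section $s$ of $T^*U$ and a path $s^*\lambda_U\simeq dh$ form a contractible space. Applying $d$ to the path and using $d^2\simeq0$ makes $s$ isotropic. This is the \emph{graph of $dh$}. Translation by $s$ changes $\lambda_U$ by the exact form $dh$, so it is a symplectomorphism, and it carries the zero section to the graph. Hence the graph is Lagrangian. Its intersection with the zero section is $\Crit(h)$.

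\begin{Th}\label{th:bv}
Let $[f]$ be a function on $B$, and put $f=[f]\circ q$. Then there is a moment map $\mu_{-1}\colon\Crit(f)\to L^*[-1]$ with reduction $\Crit([f])$. In particular there is a Lagrangian correspondence
\[ \Crit([f])\longleftarrow Z(\mu_{-1})\longrightarrow\Crit(f). \]
If moreover $X=\Spec(A)$ is smooth and $\cL$ is connective, then
\[ Z(\mu_{-1})\simeq\Spec\big(\Sym_A(\Tt_A[1]\oplus\cL[2]),\delta\big), \]
where $\delta$ restricts to $\iota_{df}$ on $\Tt_A[1]$.
\end{Th}
\begin{proof}
As in \cite[Section 1.3.2]{AC21}, compose the graph of $d[f]$ with the correspondence of Proposition \ref{prop:cotangent}. Since $B\times_{T^*B}Z(\mu)\simeq X$, the result is a section $s$ of $T^*X$. Its isotropic structure comes from the path $s^*\lambda_X\simeq q^*d[f]\simeq df$ and from $d^2\simeq 0$, so it is the graph of $df$. Thus the graph of $d[f]$ is a symplectic reduction of the graph of $df$. The same holds for the zero function, and Theorem \ref{th:main} gives the first assertion.

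For the second, represent $\cL$ by a bounded complex of finitely generated projective modules in non-positive degrees. Then $q^*\Tt_B$ is the cone $P=\Tt_A\oplus\cL[1]$ of the anchor, and $Z(\mu)=\Spec(\Sym_A P)$. By Theorem \ref{th:main},
\[ Z(\mu_{-1})\simeq X\times_{Z(\mu)}X=\Spec\big(A\otimes_{\Sym_A P}A\big). \]
The two augmentations are given by $0$ and by $q^*d[f]\colon P\to A$. The Koszul resolution of the first identifies the tensor product with $\Sym_A(P[1])$, whose differential is that of $P[1]$ plus contraction with $q^*d[f]$. On $\Tt_A[1]$ this is $\iota_{df}$.
\end{proof}

\begin{RQ}
In the language of \cite{Gr23}, the last assertion says that $Z(\mu_{-1})$ is an almost derived critical locus, so that $\Crit([f])$ is an off-shell BV construction for $f$. The sheaf $\cL$ is connective for a smooth groupoid, and it is assumed to be so for Lie algebroids in \cite[Section 5.3.3]{Gr23}. The formulas in the proof also show that $Z(\mu)$ and $Z(\mu_{-1})$ are affine of finite presentation, as Example \ref{ex:algebroid} requires. We thus recover \cite[Theorems 5.3.6 and 5.3.7]{Gr23}.
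\end{RQ}

\end{document}
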